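\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\X{{\mathbf X}}
\def\B{{\mathcal B}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ot{\otimes}
\def\spn#1{\langle #1\rangle}
\def\PBW{{\rm PBW}_{\rm B}}
\newenvironment{tab}[1]{\begin{center}\small\renewcommand{\arraystretch}{1.25}\begin{tabular}{#1}\hline}{\hline\end{tabular}\end{center}}

\title{A short classification of quadratic and cubic PBW algebras on few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyudu and Shkarin classified quadratic algebras with Hilbert series $(1-t)^{-3}$ and cubic algebras with Hilbert series $(1+t)^{-1}(1-t)^{-3}$. We give a much shorter proof, based on a test for exponential growth and two counts of syzygies. Some entries of the original tables are wrong, and we prove the corrected theorem. As in the original proof, the twisted potential algebras are quoted from a companion paper of the same authors. All other cases are proved in full.
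\end{abstract}

{\small\noindent{\bf MSC:} 16S37, 16S38

\noindent{\bf Keywords:} quadratic algebras, cubic algebras, Koszul algebras, Hilbert series, point modules}

\section{Introduction}

We work over an algebraically closed field $\K$ with ${\rm char}\,\K\notin\{2,3\}$. Let $V$ be a vector space of dimension $\nu$, let $F(V)$ be its tensor algebra, and let $A=F(V)/(R)$, where $R\subset V^k$ has dimension $\nu$. The pair $(\nu,k)$ is always $(3,2)$ or $(2,3)$. Put
$$
\textstyle H=\sum H_dt^d=(1-\nu t+\nu t^k-t^{k+1})^{-1},
$$
which is $(1-t)^{-3}$ in the first case and $(1+t)^{-1}(1-t)^{-3}$ in the second. The algebras with Hilbert series $H_A=H$ form the class $\Omega$ if $k=2$ and the class $\Lambda$ if $k=3$. A quadratic algebra is $\PBW$ if it has a quadratic Gr\"obner basis for some basis of $V$ and some monomial order. Such algebras are Koszul \cite{PP}. Isomorphisms are graded, and $\spn{\dots}$ denotes linear span.

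These classes contain the three-dimensional regular algebras of Artin and Schelter \cite{AS,ATV}. Iyudu and Shkarin \cite{IS} listed all members of $\Omega$ and $\Lambda$ up to isomorphism, and we know no other proof of their theorem. They compute Gr\"obner bases, often infinite, family by family. We use three general facts instead.
\begin{itemize}\itemsep=0pt
\item A chain of points joining two degenerate points forces exponential growth (Lemma~\ref{loop}). This accounts for the infinite lists of excluded parameters in the quadratic case, and for nearly all in the cubic case.
\item A spanning set of the right size is a basis once one suitable syzygy is known (Lemma~\ref{squeeze}).
\item If $R$ contains a power $z^k$, there is a bimodule syzygy $\theta$ with $\ell'\theta=\theta\ell$ for linear forms $\ell,\ell'$ (Lemma~\ref{syz}). This replaces the longest computations of \cite{IS}.
\end{itemize}

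Two qualifications are needed. First, the theorem of \cite{IS} is false as printed (Remark~\ref{err}), so we prove a corrected version, with the same scope and the same numbering of parts. Second, Parts VI, VII, IX and X are taken in \cite{IS} from \cite{IS2}. We do the same, and we have not rechecked the tables of \cite{IS2}.

From \cite{IS} we keep quasipotentials and their ranks, the quotient $A/(z)$, Part V, Lemma~\ref{lead}, the statement of Corollary~\ref{plane}, and the monomial order of Section~\ref{ranktwo}. The computation in Section~\ref{xtwo} condenses theirs. Chains of points are the truncated point modules of \cite{ATV}; their paths were studied for degenerate Sklyanin algebras by Walton \cite{Wa} and Smith \cite{Sm}. Lemma~\ref{ladder} is in the spirit of Koszul filtrations \cite{Pi}, and a condition like (\ref{M}) governs the twisted tensor products of Conner and Goetz \cite{CG}.

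\subsection{Quasipotentials}

For $A\in\Omega\cup\Lambda$, the equality $\dim A_{k+1}=H_{k+1}$ says that $RV\cap VR$ is a line. Its generator $Q$ is the {\it quasipotential}. Let $E_1,E_2\subseteq V$ and $F_1,F_2\subseteq R$ be the smallest spaces with $Q\in E_1F_1$ and $Q\in F_2E_2$, and put $n_i=\dim E_i=\dim F_i$. If $n_1=n_2=\nu$, then $A$ is called {\it twisted potential}, and {\it potential} if $Q$ is also cyclically invariant. Clearly $Q\in\spn{z^{k+1}}$ if and only if $z^k\in R$.

\subsection{Main results}

Let $W=\spn{x,y}$ and $g\in W^2$. For $q\in W^*$ write $(q\ot1)g=\alpha x+\beta y$, and define $\sigma q\in W^*$ by $\sigma q(x)=\beta$, $\sigma q(y)=-\alpha$. Given non-zero $u,v\in W$, choose $q\neq0$ with $q(v)=0$. We call $(g,u,v)$ {\it admissible} if $(\sigma^nq)(u)\neq0$ for all $n\geq0$. By Lemma~\ref{adm} the admissible triples have the following normal forms.

\begin{tab}{|l|l|l|l|l|l|}
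&$g$&$u$&$v$&Conditions&Equivalences\\\hline
A1&$xy-ayx$&$x$&$y$&&\\
A2&$xy-ayx$&$x-y$&$y$&$a\neq1$&\\
A3&$xy-ayx$&$x-by$&$x-y$&$a\neq1$, $a^nb\neq1$ $(n\geq0)$&$(a,b)\mapsto(1/a,1/b)$ if $ab\neq0$\\
A4&$xy-yx-y^2$&$x-by$&$x$&$b+n\neq0$ $(n\geq0)$&\\
A5&$xy-yx-y^2$&$x$&$y$&&\\
A6&$xy-yx-y^2$&$y$&$x$&&\\
\end{tab}

We also need $[n]=\sum_{i+j=n-1}a^ib^j$ and the condition
\begin{equation}\label{M}
(M^n)_{11}\neq0\ \text{ for all } n\geq1,\qquad\text{where } M=\begin{pmatrix}1&b\\c&a\end{pmatrix}.
\end{equation}
Below $\epsilon,\delta\in\{0,1\}$ and $\lambda,\mu\in\K^*$. Two listed algebras are isomorphic only in the cases indicated. The last column names the rows of \cite{IS} that an entry replaces.

\begin{theorem}\label{main}
{\bf I.} The algebras in $\Omega$ for which $Q$ is a cube are given by $z^2$ and the two relations below. None of them is Koszul.
{\rm\begin{tab}{|l|l|l|l|l|}
&Relations&Conditions&Isomorphisms&\cite{IS}\\\hline
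Ra&$uz-czv$;\ \ $g+h$&see below&see below&R21--39\\
Rb&$xy-azx$;\ \ $yv-bvz$,&$\epsilon ab[n]\neq[n+1]$&$(a,b)\mapsto\lambda(a,b)$&R7, 8, 19\\
&where $v=x+\epsilon y+z$&$(n\geq1)$&if $\epsilon=0$&\\
Rc&$y^2-zx-azy$;\ \ $yx-bxz$&&$(a,b)\mapsto\lambda(a,b)$&R9--12\\
Rd&the opposites of Rc&&as in Rc&R13--16\\
Re&$x^2+yz+azy$;\ \ $y^2+axz+zx$&$a\neq0$&$a\mapsto1/a$&R20\\
Rf&$xy+yz+zx$;\ \ $yx+axz+azy$&$a=\pm1$&&R17, 18\\
Rg&$xy-ayx$;\ \ $y^2-xz-a^2zx$&$a\neq0$&&R2--6\\
Rh&$xy+yx+zx$;\ \ $y^2-xz+yz-zx$&&&R1\\
\end{tab}}
\noindent In {\rm Ra}, the triple $(g,u,v)$ is one of {\rm A1--A6}, $c\in\K^*$, $c=1$ for {\rm A1}, and $h\in Wz+zW$. The element $h$ is taken up to a non-zero factor, modulo $uz-czv$ and the elements $(1\ot q)g\cdot z+z\cdot(q\ot1)g$, $q\in W^*$. The only further isomorphism is $x\leftrightarrow y$ in {\rm A3} with $ab\neq0$.

\smallskip\noindent{\bf II.} The algebras in $\Omega$ with $(n_1,n_2)=(1,2)$ are given by $xy$, $xz$, $g+mx$ as follows. All are $\PBW$.
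{\rm\begin{tab}{|l|l|l|l|l|}
$g$&$m$&Conditions&Isomorphisms&\cite{IS}\\\hline
$yz-azy$&$0$&$a\neq0$&$a\mapsto1/a$&M1\\
$yz-azy$&$z$&$a\neq0$&&M2\\
$yz-azy$&$y+z$&$a\neq0,1$&$a\mapsto1/a$&M3\\
$yz-zy-z^2$&$y$, $z$ or $0$&&&M4--6\\
$zy$&$y$ or $y-z$&&&M7, 8\\
\end{tab}}

\noindent{\bf III.} The algebras in $\Omega$ with $(n_1,n_2)=(2,1)$ are the opposites of those in {\bf II}.

\smallskip\noindent{\bf IV.} The algebras in $\Omega$ with $n_1=n_2=2$ are the following. All are Koszul, and all are $\PBW$ except {\rm Se} with $bc\neq0$. In {\rm Se} the generators are $x,z,l$.
{\rm\begin{tab}{|l|l|l|l|l|}
&Relations&Conditions&Isomorphisms&\cite{IS}\\\hline
Sa&$xz$;\ \ $xy-zx$;\ \ $yz-zx$&&&S1\\
Sb&$xz$;\ \ $xy-ayx-\epsilon x^2$;\ \ $yz-bzy-\delta z^2$&$ab\neq0$&&S2--5\\
Sc&$xz$;\ \ $xy-ayx-bx^2$;\ \ $yz-zx-\epsilon z^2$&$a\neq0$; $b=0$ if $a\neq1$&&S6--9\\
Sd&the opposites of Sc&as in Sc&&S10--13\\
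Se&$y^2+xz$;\ \ $zy+lz$;\ \ $yx+xl$,&(\ref{M});&$(b,c)\mapsto(\lambda b,c/\lambda)$&S14--20\\
&where $y=-(cx+bz+al)$&$a\neq0$ if $bc=0$&&\\
\end{tab}}

\noindent{\bf V.} In $\Omega\cup\Lambda$ we have $n_1=\nu$ if and only if $n_2=\nu$.

\smallskip\noindent{\bf VI, VII.} The potential algebras in $\Omega$ are {\rm P1--P8} of {\rm\cite{IS2}}, and the other twisted potential ones are {\rm T1--T18}. All are Koszul. Their isomorphisms and $\PBW$ property are as listed there.

\smallskip\noindent{\bf VIII.} The algebras in $\Omega$ with $n_1=n_2=1$ and $Q$ not a cube are given by
$$
xy;\quad yz;\quad xz-azx+bz^2-cx^2+h_1yx+h_2zy+h_3y^2,\eqno{\rm(N)}
$$
subject to {\rm(\ref{M})}. The isomorphisms are $(b,c,h_1,h_2,h_3)\mapsto(\lambda b,c/\lambda,\mu h_1/\lambda,\mu h_2,\mu^2h_3/\lambda)$. All are Koszul, and they are $\PBW$ exactly when $bc=0$.

\smallskip\noindent{\bf IX, X.} The potential algebras in $\Lambda$ are {\rm P19--P22} of {\rm\cite{IS2}}, and the other twisted potential ones are {\rm T24--T33}, with the isomorphisms listed there.

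\smallskip\noindent{\bf XI.} The algebras in $\Lambda$ for which $Q$ is a fourth power are given by $y^3$ and the relation below.
{\rm\begin{tab}{|l|l|l|l|l|}
&Relation&Conditions&Isomorphisms&\cite{IS}\\\hline
Za&$x^3-xy^2-ayxy-y^2x$&$a\neq0$&&Z1\\
Zb&$x^2y-axyx+a^2yx^2$&$a\neq0$&&Z3, 9\\
Zc&$x^2y+xyx+yx^2-yxy$&&&Z2\\
Zd&$x^2y-xyx+yx^2-xy^2+y^2x$&&&Z10\\
Ze&$x^2y-ayx^2-byxy-cy^2x$&$c+b\sum_{i=1}^na^i\neq0$ $(n\geq1)$&$(b,c)\mapsto\lambda(b,c)$&Z4, 6, 7\\
Zf&$yx^2-byxy-xy^2$&&&Z5, 8\\
\end{tab}}

\noindent{\bf XII.} The algebras in $\Lambda$ with $n_1=n_2=1$ and $Q$ not a fourth power are given by $ug$ and $gv$, where $(g,u,v)$ is one of {\rm A1--A6}. The isomorphisms are the equivalences of triples.
\end{theorem}

\begin{remark}\label{err}
The following examples show why the statement of \cite{IS} had to be changed.
\begin{itemize}\itemsep=0pt
\item {\it Repetitions.} The substitution $x\to x-\frac13y+\frac29z$, $y\to y+\frac23z$ turns R2 into R3. The substitution $x\to x+\frac12y$ turns Z3 into Z9 with $a=1$.
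\item {\it Omissions.} In characteristic $0$, the relations $xy$, $yz$, $xz-zx+4z^2-x^2$ define an algebra in $\Omega$, since $(M^n)_{11}=(3^n+(-1)^n)/2$. The condition $a\neq-1$ in N16--N23 wrongly excludes it.
\item {\it Algebras outside $\Omega$.} As printed, R24--R26 have the relations $z^2$ and $z(x-ay)$, contrary to Corollary~\ref{plane}.
\end{itemize}
\end{remark}

\section{Auxiliary results}

\subsection{One relation in two variables}

\begin{lemma}\label{adm}
{\rm(a)} Up to $GL(W)$ and rescaling of $g$, $u$ and $v$, the admissible triples are {\rm A1--A6}. The stabilizer of a triple consists of the diagonal matrices for {\rm A1} and of the scalars otherwise.

{\rm(b)} If $(g,u,v)$ is not admissible, there are non-zero $q_1,\dots,q_j\in W^*$ with $q_1(v)=q_j(u)=0$ and $(q_i\ot q_{i+1})g=0$ for $i<j$.

{\rm(c)} If it is admissible, then a right $F(W)$-module generated by an element $e$ with $ev=0$ and $eu^ng=0$ $(n\geq0)$ is spanned by the $eu^n$. In particular, the $v^iu^j$ span $F(W)/(g)$.
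\end{lemma}

\begin{proof}
(a) By the classical normal form of a bilinear form, $g$ is $0$, $y^2$, $xy-ayx$ or $xy-yx-y^2$. In the first two cases $\sigma$ is nilpotent. In the others it acts on coordinates by $(x,y)\mapsto(x,ay)$ and $(x,y)\mapsto(x-y,y)$. The substitutions preserving the form $xy-ayx$ are all of $GL(W)$ if $a=1$. For $a\neq1$ they are the scalings, together with $x\leftrightarrow y$, which inverts $a\neq0$. For $xy-yx-y^2$ they are $x\to\lambda x+ty$, $y\to\lambda y$. Normalizing $u$ and $v$ by these gives the table.

(b) Take $q,\sigma q,\dots$ up to the first term that kills $u$. If that term is zero, replace it by a non-zero functional killing $u$.

(c) Let $q_n$ be the multiple of $\sigma^nq$ with $q_n(u)=1$. We claim that $eu^n\ell=q_n(\ell)eu^{n+1}$ for $\ell\in W$. This is clear for $n=0$. If it holds for $n$, then $0=eu^ng=eu^{n+1}(q_n\ot1)g$, and $(q_n\ot1)g$ spans $\ker q_{n+1}$.
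\end{proof}

\subsection{Degenerate algebras}

The next fact is well known \cite{Co}.

\begin{lemma}\label{free}
Two non-zero homogeneous elements $\alpha,\beta$ of positive degree in a free algebra either generate a free subalgebra of rank two, or are scalar multiples of powers of one homogeneous element.
\end{lemma}

\begin{proof}
Let $\deg\alpha\leq\deg\beta$. A relation of least degree reads $\alpha X=\beta Y\neq0$, so $\beta=\alpha\gamma$. Either $\gamma$ is a scalar, or $\alpha$ and $\gamma$ satisfy a non-trivial relation and we use induction on $\deg\alpha+\deg\beta$.
\end{proof}

We identify $A_n^*$ with the annihilator of $(R)_n$ in the free algebra $F(V^*)$. Let $k=2$. A {\it point} is a non-zero $q\in V^*$, taken up to a factor. We write $q\to q'$ if $(q\ot q')R=0$, and call $q_1\to\dots\to q_j$ $(j\geq1)$ a {\it chain}. A point $q$ is an {\it entry} if $\dim(1\ot q)R\leq1$, and an {\it exit} if $\dim(q\ot1)R\leq1$.

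\begin{lemma}\label{loop}
Let $q_1\to\dots\to q_j$ be a chain with $(1\ot q_1)R\subseteq\spn{s'}$ and $(q_j\ot1)R\subseteq\spn s$, where $s,s'\in V$. Then $A$ has exponential growth unless all of the following hold: the $q_i$ are the same point $q$; the forms $s,s'$ are a basis of $\ker q$; and $R\cap(sV+Vs')=0$.
\end{lemma}

\begin{proof}
Let $G_n\subseteq A_n^*$ be the annihilator of $sV^{n-1}+V^{n-1}s'$. Then $\dim G_1\geq3-2$ and $\dim G_2\geq4-3$. Put $\phi=q_1\cdots q_j$. Every product of elements of $\phi G_1\cup\phi G_2$ annihilates $(R)$. Indeed, two adjacent places lie within a factor $\phi$, within a factor from $G_n$, or at a junction, and the junctions are taken care of by $s$ and $s'$.

Suppose the growth is not exponential, and take non-zero $\gamma_n\in G_n$ for $n=1,2$. By Lemma~\ref{free}, $\phi\gamma_1$ and $\phi\gamma_2$ are multiples of powers of one element $q$. Their degrees are coprime, so $q$ is linear. Hence every $q_i$ is the point $q$, $G_1=\spn q$ and $G_2=\spn{q^2}$. The last equality says that $R$ embeds in the four-dimensional space $V/\spn s\ot V/\spn{s'}$.
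\end{proof}

\begin{corollary}\label{plane}
If $A\in\Omega$, then $\dim(R\cap L^2)\leq1$ for every plane $L\subset V$.
\end{corollary}

\begin{proof}
Otherwise the point with kernel $L$ is both an entry and an exit. By Lemma~\ref{loop} with $j=1$, the forms $s,s'$ are a basis of $L$. Then $sL+Ls'$ is a hyperplane of $L^2$, so it meets $R$ non-trivially, a contradiction.
\end{proof}

\subsection{Hilbert series and Koszulity}

\begin{lemma}\label{ladder}
Let $k=2$ and let $y,z\in V$ be independent, with $yz\in zA$. Suppose that no chain starting at the point $y=z=0$ contains an exit. Then $A$ is spanned by a family $z^iy^jb_n$ $(i,j,n\geq0)$ with $b_n\in A_n$.
\end{lemma}

\begin{proof}
Let $P=A/(yA+zA)$. Suppose that $P_n$ and $P_{n+1}$ are one-dimensional and that $P_n\ot V\to P_{n+1}$ is given by a point $q_n$. Then $P_{n+2}$ is a quotient of $V/(q_n\ot1)R$. If $q_n$ is not an exit, then $\dim P_{n+2}\leq1$, and in case of equality $q_n\to q_{n+1}$. So $\dim P_n\leq1$ for all $n$. Choose $b_n$ spanning $P_n$, and iterate $A=\spn{b_n:n\geq0}+yA+zA$, using $yzA\subseteq zA$.
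\end{proof}

Let $K$ be the kernel of $R\ot A\to V\ot A$. The exact sequence $0\to K\to R\ot A\to V\ot A\to A\to\K\to0$ gives $(1-\nu t+\nu t^k)H_A=1+H_K$. Hence, if $\dim A_j=H_j$ for $j<d$, then
\begin{equation}\label{count}
\dim A_d-H_d=\dim K_d-\dim A_{d-k-1}.
\end{equation}

\begin{lemma}\label{squeeze}
Let $A$ be spanned by a homogeneous family $\B$ with generating function $H$. Suppose that left multiplication by $e\in V$ maps a subfamily $\B'$ injectively into $\B$. Then $H_A=H$ in each of the following cases.

{\rm(a)} $\B'=\B$, and $e\in E_2(Q)$ for some non-zero $Q\in RV\cap VR$. In this case $A$ is Koszul if $k=2$.

{\rm(b)} $z^k\in R$, the span of $\B'$ contains $z^{k-1}A$, and $K$ contains an element $\sum r_i\ot\eta_iz^{k-1}+z^k\ot\xi$. Here the $r_i$ are independent modulo $z^k$, and $e$ lies in the span of the $\eta_i\in V$.
\end{lemma}

\begin{proof}
Assume that $\B$ is a basis in degrees below $d$. Then $e$ is injective on the span of $\B'$ in degree $d-k-1$. By (\ref{count}) it suffices to show that $\dim K_d\geq\dim A_{d-k-1}$.

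(a) The element $Q\in R\ot V$ lies in $K$, and $a\mapsto Qa$ is injective on $A_{d-k-1}$. In the end $K=QA$ is free, so the resolution of $\K$ is linear when $k=2$.

(b) Let $N^i=\{a\in A:z^ia=0\}$. We add to the inductive hypothesis that $N^{k-1}=zA$ in degrees up to $d-k-1$. This implies $N^1=z^{k-1}A$ in the same degrees. The module $K$ contains $z^k\ot N^{k-1}$ and the right multiples of the given element. Therefore
$$
\dim K_d\geq\dim N^{k-1}_{d-k}+\dim(z^{k-1}A)_{d-k-1}\geq\dim(zA)_{d-k}+\dim N^1_{d-k-1}=\dim A_{d-k-1}.
$$
Since $\dim A_d\leq H_d$, equality holds throughout. So $N^{k-1}=zA$ in degree $d-k$ too.
\end{proof}

\subsection{A syzygy of degree $2k$}

Consider the standard exact sequence of bimodules
$$
0\to{\mathcal K}\to A\ot R\ot A\xrightarrow{\ \partial\ }A\ot V\ot A\to A\ot A\to A\to0,
$$
where $\partial$ is induced by $x_1\cdots x_k\mapsto\sum x_1\cdots x_{i-1}\ot x_i\ot x_{i+1}\cdots x_k$.

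\begin{lemma}\label{syz}
Let $H_A=H$ and $R=\spn{z^k}\oplus U$. Suppose that $xz^{k-1}$ and $z^{k-1}x$ are non-zero in $A$ for all $x\in V\setminus\spn z$. Then there is $\omega\in{\mathcal K}_{2k}$ whose component $\theta\in A\ot U\ot A$ is non-zero and satisfies $\ell'\theta=\theta\ell$ for some $\ell,\ell'\in V$, not both zero.
\end{lemma}

\begin{proof}
The exact sequence gives $H_{\mathcal K}=t^{k+1}H^2$. Define operators on $A\ot A$ by
$$
\textstyle T(a\ot b)=az\ot b-a\ot zb,\qquad N(a\ot b)=\sum_{i<k}az^i\ot z^{k-1-i}b.
$$
Then ${\mathcal K}\cap(A\ot z^k\ot A)$ is $\ker N$ shifted by $k$. On either side, $A$ is a direct sum of graded cyclic modules over $\K[z]/(z^k)$, and by hypothesis the summands generated in degrees $0$ and $1$ are free. On the tensor product of two summands, one of them free, we have $\ker N={\rm im}\,T$ and $\ker T={\rm im}\,N$. So these equalities hold in degrees up to $3$.

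It follows that, through degree $4$, the series of ${\rm im}\,T$ is $S=tH^2(1-t^{k-1})/(1-t^k)$. Thus $\ker N$ has dimension $S_k$ in degree $k$ and at least $S_{k+1}$ in degree $k+1$. Now
$$
t^{k+1}H^2-t^kS=t^{2k}H^2(1-t)/(1-t^k)=t^{2k}\bigl(1+(2\nu-1)t+\dots\bigr).
$$
So the image of $\mathcal K$ in $A\ot U\ot A$ contains a non-zero $\theta$ of degree $2k$, and $\dim(V\theta+\theta V)<2\nu$.
\end{proof}

\section{Absence of the $\PBW$ condition}

\begin{lemma}\label{lead}
Let $k=2$ and $RV\cap VR\neq0$. Then $A$ is a $\PBW$ algebra in $\Omega$ if and only if, for some basis and order, the leading words of $R$ are $ab$, $ac$, $bc$ with distinct letters $a,b,c$.
\end{lemma}

\begin{proof}
The number of cubic words avoiding three quadratic words is $9$ plus the number of their overlaps. Only the stated pattern has exactly one overlap. Conversely, this overlap resolves because $\dim A_3\geq10$, and the normal words are $c^ib^ja^n$.
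\end{proof}

\begin{lemma}\label{nonpbw}
The algebras {\rm N} and {\rm Se} with $bc\neq0$ are not $\PBW$ algebras in $\Omega$.
\end{lemma}

\begin{proof}
Suppose the pattern of Lemma~\ref{lead} occurs. Triangular changes of basis do not affect leading words. For N, the relations $xy$ and $yz$ show that $x,y,z$ have distinct leading letters, so we may take them as the basis. The third leading word must be $xz$. But the third relation contains both $x^2$ and $z^2$, and one of these exceeds $xz$.

For Se, the relations are the entries $11$, $12$, $21$ of $\X^2$, where $\X=\bigl(\begin{smallmatrix}y&x\\z&l\end{smallmatrix}\bigr)$. Let the basis be $\xi>\eta>\zeta$, put $L=\spn{\eta,\zeta}$, and let $q$ be the point with kernel $L$. No relation contains $\xi^2$, so these three entries of $\X(q)^2$ vanish.

{\bf Case 1:} $q(y)=0$. Then only one of $x,z,l$ is non-zero at $q$. As $bc\neq0$, it is $l$, so $x,y,z\in L$. The relations $zy+lz$ and $yx+xl$ cannot have leading words $\xi\eta$ and $\eta\xi$, so $x$ or $z$ is a multiple of $\zeta$. But $y$ is proportional to neither $x$ nor $z$, so $y^2+xz$ has leading word $\eta^2$, which is impossible.

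{\bf Case 2:} $q(y)\neq0$. Then $\X(q)$ is nilpotent and $q(l)\neq0$. Conjugate $\X$ to $\bigl(\begin{smallmatrix}s&\xi\\t&s'\end{smallmatrix}\bigr)$, adjusting $\xi$ modulo $L$, so that $s,s',t$ span $L$. The entry $21$ of its square is $ts+s't$, a multiple of ${\rm tr}(\X(q)\X^2)$, and this trace involves $(\X^2)_{22}$ with coefficient $q(l)\neq0$. Hence $R$ is spanned by
$$
\xi t+s^2,\qquad s\xi+\xi s',\qquad t\xi+s'^2,
$$
each modified by a multiple of $ts+s't$. If $t=0$, then $s^2\in R$. If $t\notin\spn\zeta$, then both $\xi\eta$ and $\eta\xi$ are leading words. So $t$ is a non-zero multiple of $\zeta$. By symmetry we may assume that some relation has leading word $\eta\zeta$. It contains none of $\xi\eta$, $\eta\xi$, $\xi\zeta$, $\eta^2$. Thus it is a multiple of the third relation, and $s'\in\spn\zeta$. Then it does not contain $\eta\zeta$ either, a contradiction.
\end{proof}

\section{Parts V--VII, IX and X of Theorem~\ref{main}}

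If $n_1=\nu$, then $F_2\subseteq R=F_1$. So $Q\in V^{k+1-i}E_2^i$ with $i\leq k$ implies $F_2\subseteq V^{k-i}E_2^i$, and hence $Q\in V^{k-i}E_2^{i+1}$. By induction $Q\in E_2^{k+1}$, so $E_2=V$. By symmetry Part V follows.

Theorems 1.6--1.9 of \cite{IS2} list, up to isomorphism, the algebras with relations $F_1(Q)=F_2(Q)$, for $Q$ of degree $3$ in three variables or of degree $4$ in two. They give the Hilbert series of each and, for $k=2$, its Koszul and $\PBW$ properties. Parts VI, VII, IX and X are the entries with series $H$. Nothing below uses them.

The type of $Q$ is an isomorphism invariant, so the remaining parts can be treated separately.

\section{Proof of Part VIII of Theorem~\ref{main}}

Here $Q=xyz$ with $x,y,z\in V$. The relations $xy$ and $yz$ are independent since $Q$ is not a cube, so $x,y,z$ is a basis by Corollary~\ref{plane}. Write the third relation as $g+h_1yx+h_2zy+h_3y^2$ with $g\in\spn{x,z}^2$.

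The point $y=z=0$ is an entry, and the different point $x=y=0$ is an exit. By Lemmas~\ref{adm}(b) and~\ref{loop}, the triple $(g,x,z)$ is admissible. In particular $g$ contains $xz$, and we can write $g=xz-azx+bz^2-cx^2$. Then $\sigma=M$, so admissibility is (\ref{M}).

Conversely, assume (\ref{M}). If $q(y)=0\neq q(x)$, then $(q\ot1)R$ is spanned modulo $y$ by $(q\ot1)g$, and it contains $y$. So the only chain from $y=z=0$ is the orbit of $\sigma$, and it contains no exit. Lemmas~\ref{ladder} and~\ref{squeeze}(a) with $e=z$ show that $A$ is in $\Omega$ and is Koszul.

Isomorphisms preserve $\spn{xyz}$, so they are scalings. If $c=0$, Lemma~\ref{lead} applies to the lexicographic order with $x>y>z$. The case $b=0$ is symmetric, and Lemma~\ref{nonpbw} covers $bc\neq0$.

\section{Proof of Parts II and III of Theorem~\ref{main}}

Here $Q=xf$, where $f\in LV$ has rank two and $L$ is a plane. Then $xL\subset R$. As $x^2\notin R$, we have $x\notin L$. So $R=xL+\spn f$ and $f=g+mx$ with $g\in L^2$, $m\in L$. The quotient $A/(x)=F(L)/(g)$ must not grow exponentially, so $g$ is neither zero nor a square.

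Conversely, for such $g$, order words of equal length so that those with fewer letters $x$ are larger, and break ties lexicographically. With $g$ in normal form, Lemma~\ref{lead} applies.

Isomorphisms preserve $\spn x$ and $L$. It remains to normalize $m$ by the substitutions listed in the proof of Lemma~\ref{adm}(a). For $g=zy$, the rank of $f$ requires $m\notin\spn z$. This gives the table. Part III follows by passing to opposite algebras.

\section{Proof of Part IV of Theorem~\ref{main}}

If $F_1=F_2$, then $F_1\subseteq E_1E_2$, so $Q\in E_1E_1E_2$ and $F_2\subseteq E_1^2$, contrary to Corollary~\ref{plane}. Hence $F_1\cap F_2=\spn g$ and $R=F_1+F_2$. Choose bases $e,x$ of $E_1$ and $e',z$ of $E_2$ with $Q\in eg+xF_1$ and $Q\in ge'+F_2z$. Then
$$
Q=(e,\ x)\begin{pmatrix}m&n'\\n&l\end{pmatrix}\begin{pmatrix}e'\\z\end{pmatrix},\qquad g=me'+n'z=em+xn,\qquad R=\spn{g,\ ne'+lz,\ en'+xl}
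$$
for some $m,n,n',l\in V$. Note that $m\in E_1\cap E_2$, and that isomorphisms preserve the lines of $g$, $x$, $z$ and $m$.

\smallskip
{\bf Case 1:} $m=0$. After rescaling, and with $y=-l$, we have $R=\spn{xz,\ xy-ex,\ yz-ze'}$. The forms $x,z$ are independent since $R$ contains no square. If $y=\alpha x+\beta z$, then $xz(\beta z-e')\in RV\cap VR$, which is impossible. So $x,y,z$ is a basis, unique up to scalings and the shifts $y\to y+sx+tz$.

Let $e_y$ and $e'_y$ be the coefficients of $y$ in $e$ and $e'$. A shift adds $e_y(sx+tz)-sx$ to $e$ and $e'_y(sx+tz)-tz$ to $e'$. Recall that $e\notin\spn x$ and $e'\notin\spn z$.
\begin{itemize}\itemsep=0pt
\item If $e_y=e_y'=0$, remove $x$ from $e$ and $z$ from $e'$. This gives Sa.
\item If $e_ye'_y\neq0$, remove $z$ from $e$ and $x$ from $e'$. This gives Sb.
\item If $e_y\neq0=e'_y$, remove $z$ from $e$, and also $x$ unless $e_y=1$. This gives Sc. The remaining case gives Sd.
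\end{itemize}
Lemma~\ref{lead} applies to Sa with the lexicographic order $x>y>z$, and to Sb and Sc with $y>x>z$.

\smallskip
{\bf Case 2:} $m\neq0$, and $x$ or $z$ lies in $\spn m$. Since $g$ is not a square, $E_1=\spn{m,n'}$ and $E_2=\spn{m,n}$. Reducing $g$ modulo $mV+Vm$ shows that both $x$ and $z$ lie in $\spn m$. Let $p$ and $p'$ be the points with kernels $E_1$ and $E_2$. Then $p'$ is an entry, $p$ is an exit, and $p'\to p$. If $p=p'$, we can take $s=s'=m$. So Lemma~\ref{loop} excludes this case.

\smallskip
{\bf Case 3:} $m\neq0$ and $x,z\notin\spn m$. Adding multiples of $x$ to $e$ and of $z$ to $e'$, we make $e=\lambda m$ and $e'=\mu m$. The two formulas for $g$ give $\lambda=\mu$ and $n'z=xn\neq0$. After rescaling, with $y$ a multiple of $m$,
$$
Q=(\X^3)_{11},\qquad R=\spn{(\X^2)_{11},(\X^2)_{12},(\X^2)_{21}},\qquad \X=\begin{pmatrix}y&x\\z&l\end{pmatrix}.
$$
The entries of $\X$ span $V$ by Corollary~\ref{plane}. So they satisfy a single linear relation ${\rm tr}(M\X)=0$, for some matrix $M$. Isomorphisms rescale $M$ and conjugate it by diagonal matrices. The independence of $x,y$ and of $y,z$ means that $M_{22}\neq0$ or $M_{12}M_{21}\neq0$.

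Points are now the non-zero matrices $q$ with ${\rm tr}(Mq)=0$. The point $p'$ with zero first column is an entry. Put $c_i=M^i\binom10$. If $c_1=0$, then $l\in\spn z$, so $(p'\ot1)R=\spn z$ and $zy+lz\in zV$. Lemma~\ref{loop} excludes this.

As long as $c_{i+1}\neq0$, let $q_i=c_ir_i$, where $r_i$ is a non-zero row with $r_ic_{i+1}=0$. Then $p'\to q_0\to q_1\to\cdots$, and $q_0$ is the point $z=l=0$. The space $(q_i\ot1)R$ is spanned by the entries $11$, $12$, $21$ of $c_i(r_i\X)$. The two entries of $r_i\X$ are dependent exactly when both rows of $M$ are multiples of $r_i$, that is, when $c_{i+2}=0$. Hence $q_i$ is an exit if and only if the first coordinate of $c_i$ vanishes or $c_{i+2}=0$. So the chain reaches an exit if and only if $(M^n)_{11}=0$ for some $n$.

If it does, then $p'\neq q_0$, since otherwise $c_0$ would be an eigenvector of $M$ with non-zero eigenvalue. Lemma~\ref{loop} then gives $A\notin\Omega$. If it does not, we scale $M_{11}$ to $1$ and obtain Se. Since $lz\in zA$ and $z\in E_2$, Lemmas~\ref{ladder} and~\ref{squeeze}(a) show that $A$ is in $\Omega$ and is Koszul.

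If $c=0$, Lemma~\ref{lead} applies to the lexicographic order $x>y>z$. The case $b=0$ is symmetric, and Lemma~\ref{nonpbw} covers $bc\neq0$.

\section{Proof of Part I of Theorem~\ref{main}}

Let $A\in\Omega$, $R=\spn{z^2}\oplus U$ and $V=W\oplus\spn z$. Since $z^n$ lies in every $V^iRV^{n-2-i}$, the dual algebra $A^!$ is infinite-dimensional. A Koszul algebra in $\Omega$ has $H_{A^!}=(1+t)^3$, so $A$ is not Koszul. By Corollary~\ref{plane},
\begin{equation}\label{zplane}
R\cap\spn{x,z}^2=\spn{z^2}\quad\text{for all }x\in V.
\end{equation}
A bar denotes reduction modulo $z$. Put $B=A/(z)=F(W)/(\bar R)$. As $B$ is not free, $\bar R\neq0$.

\subsection{Case $\dim\bar R=1$}

Here $R=\spn{z^2,\ uz-zv,\ g+h}$ with $u,v\in W$, $g\in W^2$ and $h\in Wz+zW$. By (\ref{zplane}), $u$ and $v$ are independent. The point $v=z=0$ is an entry, and the different point $u=z=0$ is an exit. By Lemmas~\ref{adm}(b) and~\ref{loop}, the triple $(g,u,v)$ is admissible.

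Conversely, let it be admissible and put $I=(z)$. The $v^iu^j$ span $A$ modulo $I$, and $zv^iu^jz=u^iz^2v^j=0$. So $I^2\subseteq I^3$, whence $I^2=0$. Then the $v^izv^ju^n$ span $I$, and $H_A\leq(1-t)^{-2}+t(1-t)^{-3}=H$ coefficientwise. On the other hand, $K\supseteq z^2\ot I$. If $\dim A_j=H_j$ for $j<d$, then $\dim I_{d-2}\geq H_{d-2}-(d-1)=H_{d-3}$. By (\ref{count}) and induction, $H_A=H$.

An isomorphism is composed of an element of $GL(W)$, a scaling of $z$ and a shift $w\to w+q(w)z$. The scaling rescales $h$, and the shift adds $(1\ot q)g\cdot z+z\cdot(q\ot1)g$ to it. Lemma~\ref{adm}(a) now gives Ra.

\subsection{Case $\dim\bar R=2$: links}

From now on $U\cap(zV+Vz)=0$. Put $J=zV^2+V^2z$. A {\it link} is a non-zero $\tau\in V^3/J=W\ot V\ot W$ that has representatives $\eta\in UW$ and $\eta'\in WU$. These are unique. Writing
$$
\eta-\eta'=zw-w'z
$$
defines classes $\bar w,\bar w'\in B_2$. If $\bar w\in\spn{\bar w'}$, then $wz=z\xi$ in $A$ for some $\xi$. In that case $\eta z\in R\ot A$ maps to $z\ot z\xi\in V\ot A$, so
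\begin{equation}\label{linksyz}
\eta z-z^2\ot\xi\in K.
\end{equation}

\begin{lemma}\label{link}
If $A\in\Omega$, then either some link has $\eta$ of rank one in $U\ot W$, or there is a link with $\bar w$ and $\bar w'$ linearly dependent.
\end{lemma}

\begin{proof}
Suppose neither holds. A pencil of $2\times2$ matrices contains a singular one, so the links span at most a line. We first note three facts.
\begin{itemize}\itemsep=0pt
\item[(i)] If $za=bz$ in $A_3$, then $(\bar a,\bar b)$ is zero or equals $(\bar w,\bar w')$ for some link.
\item[(ii)] If $bz=0$ in $A_3$, then $b\in Vz$ in $A_2$.
\item[(iii)] $UV\cap(VR+zV^2)=0$.
\end{itemize}
For (i), write $za-bz=\eta-\eta'+rz+zr'+z^2c+c'z^2$ in $V^3$, with $\eta\in UW$, $\eta'\in WU$, $r,r'\in U$. Either $\eta=\eta'=0$ or they represent a link, and $\bar a=\bar w$, $\bar b=\bar w'$. For (ii), take $a=0$. No link has $\bar w=0$, so $\eta=\eta'=0$. Then $r'\in zV+Vz$, so $r'=0$, $c\in\spn z$ and $b\in Vz+R$. For (iii), write an element of the intersection as $\eta+rz$. If $\eta\neq0$, we get a link with $\bar w'=0$. So $\eta=0$, $r\in zV+Vz$ and $r=0$.

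Take $\omega,\theta,\ell,\ell'$ from Lemma~\ref{syz}, which applies by (\ref{zplane}). Write $\theta=\sum a\ot r\ot b=\theta_0+\theta_1+\theta_2$ with $\theta_i\in A_i\ot U\ot A_{2-i}$. For $\psi\in V^*$ with $\psi(z)=0$, put $\psi r=(\psi\ot1)r$ and $r\psi=(1\ot\psi)r$. Applying $\psi$ to the middle factor of $\partial\omega=0$ gives
\begin{equation}\label{cycle}
\textstyle\sum\bigl(a\ot(\psi r)b+a(r\psi)\ot b\bigr)=0.
\end{equation}
If $\theta_0=0$, the $A_1\ot A_2$ component of (\ref{cycle}) and (iii) give $\theta_1=0$, and then the $A_2\ot A_1$ component gives $\theta_2=0$. So $\theta_0\neq0$, and by symmetry $\theta_2\neq0$. The equations
\begin{equation}\label{comm}
\ell'\theta_0=\theta_1\ell,\qquad\ell'\theta_1=\theta_2\ell
\end{equation}
now show that $\ell$ and $\ell'$ are both non-zero, and that $\theta_0=\sum1\ot r_i\ot\eta_i\ell$ with $\eta_i\in V$.

Suppose that $\ell=z$. We may take $\eta_i\in W$. By (\ref{cycle}), $\sum(\psi r_i)\eta_iz=0$ for all $\psi$. By (ii), $\eta=\sum r_i\eta_i$ lies in $VR+J$, so it represents a link. The component of $\partial\omega=0$ in $A_0\ot V\ot A_3$ says that $wz\in zA_2$. By (i) and the uniqueness of the link, $\bar w\in\spn{\bar w'}$, a contradiction. Thus $\ell\notin\spn z$, and by symmetry $\ell'\notin\spn z$.

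By (\ref{zplane}), the space $\{v\in V:v\ell\in R\}$ meets $\spn{\ell,z}$ trivially, so it is at most a line and does not contain $\ell$. The same holds for $\{u\in V:\ell'u\in R\}$ and $\ell'$. Then (\ref{comm}) forces
$$
\theta_1=\ell'\ot r\ot\ell+u\ot r'\ot v,\qquad\theta_0=1\ot r\ot\ell^2,\qquad\theta_2=\ell'^2\ot r\ot1,
$$
where $r\neq0$, and where the second term of $\theta_1$ is absent unless $\ell'u,v\ell\in R$. The $A_1\ot A_2$ component of (\ref{cycle}) reads
\begin{equation}\label{last}
r\psi\ot\ell^2+\ell'\ot(\psi r)\ell+u\ot(\psi r')v=0.
\end{equation}

If the last term is present, choose $\psi$ with $\psi r'\neq0$. The coefficient of $u$ gives a relation $t\ell^2+(\psi r')v$ with $t\in\K$. Together with $v\ell$ and $z^2$ it spans $R$. Hence $\psi r'\in\spn{v,\ell}$, and $\spn{v,\ell}^2$ contains two independent relations, contrary to Corollary~\ref{plane}.

So that term is absent, and (\ref{last}) gives $r\in\ell'V+Vz$. By symmetry $r\in V\ell+zV$. Hence $r$ is a multiple of $\ell'\ell$ modulo $z^2$. Now (\ref{last}) says that $\psi(\ell+\ell')=0$ for all $\psi$. So $r\in\spn{\ell,z}^2$, contrary to (\ref{zplane}).
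\end{proof}

\subsection{Links of rank one}

Let $\eta=rv$. Suppose that $\eta'=\eta_1'r_1+\eta_2'r_2$ has rank two. Then $r_i\equiv l_iv$ modulo $Vz$ for some $l_i\in V$, and $r\equiv\sum\eta_i'l_i$ modulo $zV$. Since $r\in Vv+Vz$, we get $l_i\in\spn{v,z}$. Thus $R\subseteq\spn{v,z}^2+Vz$, which contradicts (\ref{zplane}) by dimension. So $\eta'=ur'$ and $\tau=u\ot m\ot v$, where $m\notin\spn z$ and
$$
r=um-z\alpha,\qquad r'=mv-\beta z\qquad(\alpha,\beta\in V).
$$
If both $u$ and $v$ were in $\spn{m,z}$, then $r$ and $r'$ would be proportional and would lie in $\spn{m,z}^2$. So, passing to the opposite algebra if necessary, we may assume $v\notin\spn{m,z}$. Then $R=\spn{z^2,r,r'}$.

Adding a unique multiple of $z$ to $v$, we get $r'=mv-bvz$ modulo $z^2$. Put $y=m$. If $u\in\spn{m,z}$, then $r=y^2-z\alpha$, where $\alpha\notin\spn{y,z}$ by (\ref{zplane}). This is Rc, with $x$ a multiple of $v$. Otherwise we adjust $u$ in the same way and get
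$$
r=xy-azx,\qquad r'=yv-bvz,\qquad v=x+\epsilon y+\gamma z.
$$
Here $(a,b)\neq(0,0)$, since otherwise $xyv\in RV\cap VR$.

In both cases $yv\in vA$. The point $v=z=0$ is an entry, and it is followed by the different point $q_0$ given by $v=y=0$. For Rc, in the coordinates $(x,y,z)$, the chain from $q_0=(0,0,1)$ alternates between $(-a,1,0)$ and $(-ab,0,1)$ and has no exit. In the other case put $c_n=\epsilon ab[n]-\gamma[n+1]$. Then $c_0=-\gamma$ and $c_{n+1}=bc_n+(\epsilon b-\gamma)a^{n+1}$, and the chain is
$$
q_{2n}=(c_n,0,a^n),\qquad q_{2n+1}=(c_n,a^{n+1},0).
$$
If all $c_n\neq0$, it has no exit. If $c_n$ is the first to vanish, then $q_{2n}$ is followed by the exit $(0,1,0)$, and Lemma~\ref{loop} gives $A\notin\Omega$. So $\gamma\neq0$, and scaling $\gamma$ to $1$ yields Rb.

Conversely, Lemma~\ref{ladder} shows that Rb and Rc are spanned by a family $v^iy^jb_n$, so $H_A\leq H$. For Rb we have $w=-axv$ and $w'=-bxv$. If $b\neq0$, then (\ref{linksyz}) and Lemma~\ref{squeeze}(b) with $e=v$ give $H_A=H$. In particular, the algebra with relations $z^2$, $um-z\alpha$, $mv-\beta z$ has series $H$ when the coefficients of $u,m,v,\alpha,\beta$ are indeterminates. Specialization cannot decrease dimensions, so $H_A\geq H$ for all algebras Rb and Rc.

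Finally, the link of rank one is unique up to a factor. For Rb, the only elements of rank one in $\bar R$ are the multiples of $\bar r$ and $\bar r'$, and they can exchange roles only if $a=b=0$. For Rc we have $\bar R=yW$, which forces $m\in\spn y$ and then $\bar v\in\spn x$. So isomorphisms are scalings, and they act on the parameters as stated.

\subsection{Links of rank two}\label{ranktwo}

Suppose there is no link of rank one, on either side. By Lemma~\ref{link}, there is a link $\tau$ with $\bar w$ and $\bar w'$ dependent, and it is unique up to a factor. It determines $R$: its expansion by the last letter gives the relations modulo $zV$, and its expansion by the first letter gives them modulo $Vz$.

The image $\bar\tau\in W^3$ has $F_1(\bar\tau)=F_2(\bar\tau)=\bar R$. So $\bar R$ is not of the form $uW$ or $Wu$, and it contains one or two lines of rank one.
\begin{itemize}\itemsep=0pt
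\item If there are two, then $\bar\tau=u_1m_1v_1+u_2m_2v_2$, and the pairs of lines $\{u_im_i\}$ and $\{m_iv_i\}$ coincide. So $\bar\tau$ is $x^3+y^3$ or $xyx+yxy$.
\item If there is one, then $\bar\tau=umv'+um'v+u'mv$, and $um$ is proportional to $mv$. So $\bar R=\spn{y^2,\ xy-ayx}$ with $a\neq0$, and $\bar\tau=xy^2-ayxy+a^2y^2x+cy^3$.
\end{itemize}
The shifts $x\to x+sz$, $y\to y+tz$ remove two of the four terms of $\tau-\bar\tau\in WzW$.

\smallskip
{\bf Case 1:} $\tau=x^3+y^3+\alpha xzy+\beta yzx$. The relations are $x^2+\beta yz+\alpha zy$ and $y^2+\alpha xz+\beta zx$. If $\alpha=0$, then $A$ maps onto the monomial algebra with relations $x^2,y^2,z^2,yz,zx$, in which $xy$ and $xzy$ generate a free algebra. So $\alpha\neq0$, and by symmetry $\beta\neq0$. This is Re, with $a=\alpha/\beta$ determined up to inversion, and $w=w'=xy+ayx$.

\smallskip
{\bf Case 2:} $\tau=xyx+yxy+\alpha xzy+\beta yzx$. The relations are $xy+\beta(yz+zx)$ and $yx+\alpha(xz+zy)$, with $w=\beta x^2+\alpha y^2$ and $w'=\alpha x^2+\beta y^2$. So $\alpha=\pm\beta$, and $\beta\neq0$ by Corollary~\ref{plane}. This is Rf. The sign is an invariant because $\bar w'=a\bar w$.

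\smallskip
{\bf Case 3:} $\tau=xy^2-ayxy+a^2y^2x+cy^3+lzx$ with $l\in W$. By (\ref{zplane}), $l\notin\spn y$. After scaling $z$ we have $l=a^2(\kappa y-x)$ with $\kappa\in\K$. Put $c'=c(1+a)$. The relations are
$$
r_1=xy-ayx+cy^2-a(\kappa+c')zx,\qquad r_2=y^2+(\kappa y-x)z-a^2zx,
$$
with $\eta=r_1y+a^2r_2x$ and $\eta'=xr_2+y(c'r_2-ar_1)$. In $B_2$ we find
$$
\bar w=-a^2\bigl(a^2x^2+(\kappa+c')yx\bigr),\qquad\bar w'=-\bigl(x^2+(c'-a\kappa)yx\bigr).
$$
These are dependent if and only if $(1+a)\bigl(\kappa(1-a+a^2)-c(a^2-1)\bigr)=0$.

The substitution $x\to x+ty$, followed by the shift that restores the form of $\tau$, adds $t(1-a+a^2,\ a^2-1)$ to $(c,\kappa)$. This vector is non-zero for $t\neq0$, as ${\rm char}\,\K\neq3$. So for $a\neq-1$ we can make $c=\kappa=0$. For $a=-1$ we can make $c=0$, while $\kappa$ can only be rescaled. This gives Rg and Rh.

\smallskip
In Re--Rh, no non-zero element of $U$ has rank one modulo $zV$. So the link is unique, isomorphisms preserve it, and the normalizations above account for all of them.

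It remains to show that these algebras are in $\Omega$. Order words of equal length as follows. Words with fewer letters $z$ are larger. Ties are broken lexicographically with $x=y>z$, and then lexicographically with $x>y$. With $r_1,r_2$ as in the theorem, the ideal of relations contains the following elements.
\begin{tab}{|l|l|l|}
&Elements&Leading words\\\hline
Re&$xr_1-r_1x$,\ \ $yr_2-r_2y$&$xyz$,\ \ $yxz$\\
Rf&$r_1x-xr_2$,\ \ $r_2y-yr_1$&$x^2z$,\ \ $y^2z$\\
Rg, Rh&$yr_2-r_2y$,\ \ $\eta-\eta'$&$yxz$,\ \ $x^2z$\\
\end{tab}
In each row the first element contains $xzy$ and does not contain $xzx$. Multiplying it by $z$ on the right gives the leading word $xzyz$. Hence $A$ is spanned by the words $z^\delta(yz)^i(xz)^jb$, where $b$ is a word in $x,y$ avoiding the leading words of $\bar R$. There are two such $b$ of each positive length, so the generating function is
$$
(1+t)(1-t^2)^{-2}\,\frac{1+t}{1-t}=H.
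$$
The words with $\delta=1$ span $zA$, and left multiplication by $y$ maps them into the family. Since $\bar w\in\spn{\bar w'}$, Lemma~\ref{squeeze}(b) applies to (\ref{linksyz}) with $e=y$.

\section{Proof of Part XI of Theorem~\ref{main}}

Let $R=\spn{y^3,f}$. Isomorphisms are composed of scalings and shifts $x\to x+ty$. We use the lexicographic order with $x>y$ and the diamond lemma \cite{Be}.

\subsection{Case when $f$ does not contain $x^3$}\label{xtwo}

Suppose first that $f$ contains neither $x^2y$ nor $yx^2$. If it does not contain $xyx$ either, then $A$ maps onto $F(V)/(y^2,yxy)$. Otherwise, after a shift, $A$ maps onto an algebra with Gr\"obner basis $xyx+by^2x$, $yxy$, $y^3$. Both quotients grow exponentially. So, up to passing to the opposite algebra, $f$ is the rule
$$
x^2y=axyx+qyx^2+b_1xy^2+b_2yxy+b_3y^2x.
$$
A shift adds $t(a-1,\ q-1,\ a+q)$ to $(b_1,b_2,b_3)$, and scalings rescale this vector. In $A$ we have
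\begin{equation}\label{xxyy}
x^2y^2=axyxy+aq\,yxyx+q^2y^2x^2+(qb_1+b_2)yxy^2+(qb_2+b_3)y^2xy.
\end{equation}

{\bf Case 1:} $a=0$. Shift so that $b_1=0$, and put $m_j=y^2(xy)^jy$. We reduce $x^2m_j$ using $f$ and $m_0,\dots,m_j$. By (\ref{xxyy}) it reduces to $(qb_2+b_3)m_{j+1}+q^2T_0$, where $T_i=y^2(xy)^ix^2(xy)^{j-i}y$. Next, $T_i$ reduces to $qT_{i+1}+b_2m_{j+1}$ for $i<j$, and $T_j$ reduces to $0$. So $x^2m_j$ reduces to
$$
\bigl(b_3+b_2(q+\dots+q^{j+1})\bigr)m_{j+1}.
$$
These are the only overlaps involving $f$. If none of the coefficients vanishes, then $f$ and all the $m_j$ form a Gr\"obner basis. The normal words are then $w(yy(xy)^i)^\delta x^n$ and have series $H$. Here, for $\delta=0$, $w$ is an alternating word that is empty or ends in $y$; for $\delta=1$, it is an alternating word that is empty or ends in $x$. If some coefficient vanishes, the Gr\"obner basis stops there and $H_A\neq H$. This gives Ze, and the opposites with $q=0$ give Zf.

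\smallskip
{\bf Case 2:} $a\neq0$. Multiplying (\ref{xxyy}) by $y$ gives the new relation
$$
p=xyxy^2+qyxyxy+q^2y^2xyx+cy^2xy^2,\qquad ac=b_3+qb_2+q^2b_1.
$$
The words avoiding $y^3$, $x^2y$ and $xyxy^2$ are $y^i(xy^2)^j(xy)^mx^n$ with $i<3$, and their series is $H$. So $A\in\Lambda$ if and only if the remaining overlaps resolve. Those with $y^3$ do, since $py=qyp$ modulo $y^3$. The only other one gives
$$
xp-fxy^2=x\bigl(ayx^2y^2+qyxyxy+q^2y^2xyx+(b_1+c)y^2xy^2\bigr)+y\bigl(qx^3y^2+b_2xyxy^2+b_3yx^2y^2\bigr).
$$
By (\ref{xxyy}), the first summand reduces to
$$
(a^2+q)(xyxyxy+qxy^2xyx)+\bigl(a(qb_1+b_2)+b_1+c\bigr)xy^2xy^2,
$$
while the second reduces to words beginning with $y$. So we need $q=-a^2$ and $b_3=-ab_1$. Given these, put $T=y^2xyxy$. Successive reductions give
$$
yxyxy^2=-qT,\quad y^2x^2y^2=aT,\quad y^2x^3y=(ab_1+b_2)T,\quad yx^3y^2=\bigl(a(q+1)b_2-q(qb_1+b_2)\bigr)T.
$$
So the second summand reduces to $q(1-a^2)\bigl((a-1)b_2+(1+a^2)b_1\bigr)T$.

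If $a\neq1$, shift so that $b_1=b_3=0$. Then $b_2=0$ unless $a=-1$, which gives Zb and Zc. If $a=1$, shift so that $b_2=0$, which gives Zb and Zd. These rows are closed under passing to the opposite algebra.

\subsection{Case when $f$ contains $x^3$}

Let $A\in\Lambda$. After a shift,
$$
f=x^3+c_1x^2y+c_3yx^2+c_4xy^2+c_5yxy+c_6y^2x.
$$
The only relations lying in the ideal generated by $y$ are the multiples of $y^3$, and there is no other cube in $R$. Let $o\in V^*$ satisfy $o(x)=1$, $o(y)=0$, and let $f_i\in V\ot V$ be the result of applying $o$ to the $i$th letter of $f$.

Take $\theta,\ell,\ell'$ from Lemma~\ref{syz}. Omitting the middle factor $f$, write $\theta=\sum\theta_i$ with $\theta_i\in A_i\ot A_{3-i}$. Then $\ell'\theta_i=\theta_{i+1}\ell$. Put $(a\ot b)*(c\ot d)=ac\ot db$. Applying $o$ to the middle factor of $\partial\omega=0$ gives
\begin{align}
\theta_0*(f_3\ot1)+\theta_1*f_2+\theta_2*(1\ot f_1)&=0\quad\text{in }A_2\ot A_3,\label{e1}\\
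\theta_1*(f_3\ot1)+\theta_2*f_2+\theta_3*(1\ot f_1)&=0\quad\text{in }A_3\ot A_2.\label{e2}
\end{align}

Suppose that $\ell=0$. Then $\theta_0=\theta_1=0$, and $\theta_2\neq0$ by (\ref{e2}). Since $R\not\subseteq\ell'V^2$, we have $\theta_2=g\ot v$ with $\ell'g\in R$. By (\ref{e1}), $f_1v\in R$. So, after scaling $v$, we have $f\equiv f_1v$ modulo $y^3$, and $f_2=u\ot v$ with $o(u)=1$. As $v^3\notin R$, the elements $f_1$ and $v^2$ are independent, and (\ref{e2}) gives $gu\in R$. Then $\ell'gu\in RV\cap VR$ is not a multiple of $y^4$, a contradiction.

Thus $\ell\neq0$, and by symmetry $\ell'\neq0$. The equation $\ell'\theta_1=\theta_2\ell$ holds in $V^2\ot V^2$, so there is a non-zero $\rho\in V\ot V$ with
$$
\theta_1=\rho\ell,\qquad\theta_2=\ell'\rho,\qquad\rho\ell^2=\ell'\theta_0,\qquad\ell'^2\rho=\theta_3\ell.
$$

{\bf Case 1:} $\ell,\ell'\notin\spn y$. There cannot be non-zero relations of both forms $v\ell^2$ and $\ell'^2u$. Otherwise $\ell^2$ and $\ell'u$ would both be proportional to $f_1$, giving $\ell^3\in R$. By symmetry, assume there is no relation $v\ell^2$. Then $\rho$ is a multiple of $\ell'\ot\ell$, and we may take $\theta=\sum\ell'^i\ot\ell^{3-i}$.

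From (\ref{e1}) and (\ref{e2}) we get $f_3=\ell'u$ and $f_1=v\ell$ for some $u,v\in V$. Then (\ref{e1}) gives $f_2=-u\ot\ell-\ell'\ot v$. Now use the identities
$$
(o\ot1)f_1=(o\ot1)f_2,\qquad(1\ot o)f_2=(1\ot o)f_3,\qquad(1\ot o)f_1=(o\ot1)f_3.
$$
They show in turn that $v\in\spn\ell$, $u\in\spn{\ell'}$ and $\ell'\in\spn\ell$. So each $f_i$ is a multiple of $\ell\ot\ell$, whence $\ell^3\in R$, a contradiction.

\smallskip
{\bf Case 2:} $\ell'=y$ and $\ell\notin\spn y$, or vice versa. Write $\rho=y\ot v+x\ot v'$. The conditions on $\rho$ give $v'\in\spn\ell$ and $v'\ell^2=0$. So $v'=0$ and $\theta_3=0$. Then (\ref{e2}) puts $yf_3\ot v\ell$ in $y^2x\ot A_2$. This is impossible, since $yf_3$ contains $yx^2$.

\smallskip
{\bf Case 3:} $\ell'=y$ and $\ell=\lambda y$. Since $xy^2\neq0$, we have $\rho=\alpha\,x\ot y+\beta\,y\ot x+\gamma\,y\ot y$ and $\theta_0=\lambda^2\beta\ot xy^2$. Take the components of (\ref{e1}) with first factor $x^2$, $xy$, $yx$ and $y^2$. The first two give $\alpha=-\lambda\beta$ and $\alpha c_3=0$. The third then reads
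$$
(\lambda\gamma+\alpha c_1)xy^2+\lambda\beta c_1yxy=0.
$$
As $\rho\neq0$, we get $\beta\neq0$ and $c_1=c_3=\gamma=0$. The fourth says that $x^3+\lambda^2c_6xy^2+\lambda c_5yxy+c_4y^2x\in R$, so $c_4=c_6$.

If $c_5=0$, then $A$ maps onto $F(V)/(x^3,y^2)$. If $c_4=0$, it maps onto $F(V)/(x^3,y^3,yxy)$. Both grow exponentially. So $A$ is Za, and $a=c_5/c_4$ is an invariant.

\smallskip
Conversely, for Za put $p=fx-xf=x^2y^2+axyxy-ayxyx-y^2x^2$. Modulo $y^3$, the elements $p$, $py$ and $xp-fy^2$ have leading words $x^2y^2$, $xyxy^2$ and $x^2yxy$. So $A$ is spanned by the words $y^i(xy^2)^j(xy)^m(x^2y)^nx^r$ with $i,r<3$, whose series is $H$. Those with $i=2$ span $y^2A$, and left multiplication by $x$ maps them into the family.

Finally, $f=x(x^2-y^2)-y(yx+axy)$. The relations $fy^2$ and $yp+py$ give
$$
(x^2-y^2)xy^2=0,\qquad(yx+axy)xy^2=y^2\xi,\quad\text{where }\xi=axyx+x^2y.
$$
So $f\ot xy^2+y^3\ot\xi\in K$, and Lemma~\ref{squeeze}(b) applies with $e=x$.

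\section{Proof of Part XII of Theorem~\ref{main}}

Here $Q=ugv$ and $R=\spn{ug,gv}$. The triple $(g,u,v)$ is determined by $Q$ up to rescaling. So we must show that $A\in\Lambda$ if and only if the triple is admissible.

If it is, Lemma~\ref{adm}(c) shows that the $u^n$ span $A/(vA+gA)$. Since $gv=0$, the $v^ig^ju^n$ span $A$. Lemma~\ref{squeeze}(a) with $e=v$ gives $A\in\Lambda$.

Suppose it is not admissible, and that $A$ does not grow exponentially. We argue as in Lemma~\ref{loop}. Take $q_1,\dots,q_j$ from Lemma~\ref{adm}(b), and put $\phi=q_1\cdots q_j$, $s=(q_j\ot1)g$, $s'=(1\ot q_1)g$. Let $G_n\subseteq A_n^*$ be the annihilator of $sV^{n-1}+V^{n-1}s'$.

Every product of elements of $\phi G_2\cup\phi G_4$ annihilates $(R)$. Indeed, its contraction with $g$ vanishes unless both places lie in one factor from $G_n$. An adjacent letter $u$ or $v$ outside that factor is killed by $q_j$ or $q_1$.

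By Lemma~\ref{free}, $\dim G_2\leq1$ and $\dim G_4\leq1$. So $s,s'\neq0$ and $G_2=\spn{q'q''}$, where $q'(s)=q''(s')=0$. The space $G_4$ contains $q'\psi q''$ whenever $\psi\in(V^*)^2$ kills the three elements
$$
g,\qquad(q'\ot1)g\cdot v,\qquad u\cdot(1\ot q'')g.
$$
So $G_4\neq0$. By Lemma~\ref{free}, $\phi q'q''$ is a multiple of a power of an element of degree at most $2$. Hence $q'$ is proportional to $q_1$, $q''$ is proportional to $q_j$, and $(q'\ot q'')g=0$. Then the last two of the three elements are both multiples of $uv$, so $\dim G_4\geq2$. This contradiction completes the proof of Theorem~\ref{main}.

\section{More remarks}

The proof gives more than the statement for the families N and Se and for the relations $ug$, $gv$. Whenever (\ref{M}) or admissibility fails, the algebra has exponential growth. The same holds for Ra with independent $u,v$. As observed in \cite{IS}, the theorem also implies that an algebra in $\Omega$ is Koszul exactly when $R$ contains no non-zero square.

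The parts that we have only quoted concern the regular algebras. In the quadratic case these have also been classified up to isomorphism, by geometric methods, by Itaba and Matsuno \cite{IM,Ma}.

\end{document}
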